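\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{exam}{Example}

\title[A short proof of the 1/3-phenomenon]{A short proof of the 1/3-phenomenon for lozenge tilings of the semiregular hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $1/3$-phenomenon for lozenge tilings of hexagons, which Krattenthaler conjectured in 2001 and Sch\"onfelder recently proved with computer algebra. First we use Dixon's summation to find how a placement probability changes when one pair of opposite sides grows by one unit. The symmetries of the triangular lattice then give the theorem, including the constant $1/3$. Neither a computer nor a previously known special case is needed.
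\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A \emph{lozenge} is the union of two unit triangles of the triangular lattice that share an edge. Tilings of a region by lozenges are the dimer configurations of its dual graph. The classical region is the semiregular hexagon $H_{a,b,c}$ with sides $a,b,c,a,b,c$, whose tilings correspond to plane partitions in an $a\times b\times c$ box. The \emph{placement probability} of a lozenge is the proportion of tilings in which it occurs.

General formulas for these probabilities are due to Fischer~\cite{Fischer}, Johansson~\cite{Johansson}, Petrov~\cite{Petrov} and Gilmore~\cite{Gilmore}. They involve multiple sums or integrals. Near the centre of an almost regular hexagon much simpler answers appear, as Ciucu and Krattenthaler~\cite{CK}, Helfgott and Gessel~\cite{HG}, and Fulmek and Krattenthaler~\cite{FK} found for particular lozenges. Krattenthaler~\cite{Kratt} conjectured that the answer is then always $1/3$ plus a rational multiple of one fixed hypergeometric term. Sch\"onfelder~\cite{S3} proved this in 2026, after establishing an analogue for the Aztec diamond~\cite{S4}. The purpose of this note is to give a proof that can be checked by hand.

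\subsection{Setup and main result}
We identify the vertices of the triangular lattice with $\Z^2$ so that the unit vectors pointing north-east, south-east and north are
\[e_1=(1,1),\qquad e_2=(1,0),\qquad e_3=(0,1).\]
The hexagon is the Minkowski sum
\[H_{a,b,c}=[0,a]e_1+[0,b]e_2+[0,c]e_3,\]
so its south-west corner is the origin. The \emph{horizontal lozenge} $L(x,y)$ has bottom vertex $(x,y)$ and further vertices $(x+1,y+1)$, $(x,y+1)$, $(x-1,y)$. These are the coordinates of \cite{Fischer,Kratt,S3}.

\begin{nota}
Let $p_{a,b,c}(x,y)$ be the placement probability of $L(x,y)$ in $H_{a,b,c}$, and put
\[\PP(a,b,c,x,y;n)=p_{a+2n,\,b+2n,\,c+2n}(x+2n,y+2n).\]
\end{nota}

\begin{thm}[\textsc{The $1/3$-phenomenon}]\label{main}
Fix $a,b,c,x,y\in\Z$. There is a rational function $f_{a,b,c,x,y}$ such that, for all sufficiently large integers $n$,
\[\PP(a,b,c,x,y;n)=\frac13+f_{a,b,c,x,y}(n)\binom{2n}{n}^3\bigg/\binom{6n+2}{3n+1}.\]
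\end{thm}

The proof in \cite{S3} starts from Fischer's triple sum and observes that changing $a$ by one changes the probability by a product of two single sums. The shape of these sums is found from ten recurrences produced by Zeilberger's algorithm and $64$ initial cases verified by computer. Reflection, together with the fact that the three lozenges through a triangle have total probability $1$, then reduces the theorem to the regular hexagon. Finally, six creative telescoping computations move the lozenge to the centre, where a formula of Fulmek and Krattenthaler applies.

From \cite{S3} we take the idea of studying the change in $a$, and the use of reflection and of the three-lozenge relation. Our product formula for this change (Proposition~\ref{growth}) is not essentially new either. Compare \cite[Lem.~3.4]{S3}, and Gilmore's inverse Kasteleyn matrix \cite[Thm.~5.3]{Gilmore}, which is built from single sums of the same kind as ours. We derive it from scratch.

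Two observations replace the computer calculations. First, each of our single sums is a polynomial summed against an \emph{even} weight. The odd part of the polynomial cancels, and Dixon's summation evaluates the even part. Second, a hexagon can be extended in six directions, and extending it in one direction while shrinking it in the opposite one is a translation. So the position of the lozenge needs no separate treatment. No initial case is needed either, because Krattenthaler's symmetry argument for the value $1/3$ in the infinite plane \cite[Sec.~1]{Kratt} becomes valid in the hexagon once we work modulo the error term.

Section~\ref{tools} collects the classical tools. Section~\ref{onestep} treats the change in $a$, and Section~\ref{symmetry} deduces Theorem~\ref{main}.

\section{Lattice paths and Dixon's summation}\label{tools}

This section recalls the two tools of the proof. We write $(z)_j=z(z+1)\cdots(z+j-1)$, and we set $1/r!=0$ for negative integers $r$. We shall use several times that the $a$-th difference of a polynomial $q$ of degree less than $a$ vanishes:
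\begin{equation}\label{diff}
\sum_{j=0}^a(-1)^j\binom aj q(j)=0\qquad(\deg q<a).
\end{equation}

In a tiling of $H_{a,b,c}$, the lozenges with a side parallel to $e_1$ form $a$ chains, which run from the north-west side to the south-east side. Record each edge parallel to $e_1$ in such a chain by its lower endpoint. This is the standard bijection between tilings and families of vertex-disjoint paths with steps $(1,0)$ and $(0,-1)$ that start at the points $(i,c+i)$ and end at the points $(b+j,j)$, where $0\le i,j<a$. The tiling contains $L(x,y)$ exactly when one of the paths uses the step $(x-1,y)\to(x,y)$.

Disjoint paths keep their order, so the $i$-th starting point is always joined to the $i$-th end point. Hence the Lindstr\"om--Gessel--Viennot lemma takes the following form. It is the only theorem that we quote without proof.

\begin{lem}[\cite{Lind,GV}]\label{lgv}
Assign a weight to every step, and weight paths and families of paths by the product over their steps. The total weight of the disjoint families above is the determinant of the $a\times a$ matrix whose $(i,j)$ entry is the total weight of all paths from $(i,c+i)$ to $(b+j,j)$.
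\end{lem}

The second tool is a special case of Dixon's summation~\cite{Dixon}. We include a proof by the usual comparison of roots.

\begin{lem}[\textsc{Dixon}]\label{dixon}
For integers $N\ge1$ and $M\ge 2N$,
\[D(M,N):=\sum_{k=-N}^{N}(-1)^k\frac{(M+k)!\,(M-k)!}{(N+k)!^2\,(N-k)!^2}
=\frac{(M-N)!^2\,M!}{(2N)!\,N!^2\,(M-2N)!}.\]
\end{lem}

\begin{proof}
With $j=N+k$ and $z=M-N+1$, the claim reads
\[\sum_{j=0}^{2N}(-1)^j\binom{2N}{j}^2(z)_j\,(z)_{2N-j}=(-1)^N\binom{2N}{N}(z-N)_{2N}.\]
Both sides are polynomials in $z$ of degree at most $2N$. Their coefficients of $z^{2N}$ agree, as one sees from the coefficient of $t^{2N}$ in $(1-t)^{2N}(1+t)^{2N}=(1-t^2)^{2N}$. It remains to show that the left side vanishes at the $2N$ roots $z=1-N,\dots,N$ of the right side. For $1-N\le z\le0$ every term is zero, because $j\ge N$ or $2N-j\ge N$. For $1\le z\le N$ the expression
\[\binom{2N}{j}(z)_j\,(z)_{2N-j}=(2N)!\binom{z-1+j}{z-1}\binom{z-1+2N-j}{z-1}\]
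is a polynomial in $j$ of degree $2z-2<2N$, so \eqref{diff} applies.
\end{proof}

\section{Changing the parameter $a$}\label{onestep}

\begin{nota}
For sequences $F$ and $G$ defined for large $n$, we write $F\equiv G$ if there is an $f\in\Q(n)$ such that
\[F(n)-G(n)=f(n)\binom{2n}{n}^3\bigg/\binom{6n+2}{3n+1}\qquad\text{for all large }n.\]
This is an equivalence relation that respects $\Q$-linear combinations.
\end{nota}

Theorem~\ref{main} says that $\PP(a,b,c,x,y;n)\equiv1/3$. The goal of this section is the following weaker statement.

\begin{thm}[\textsc{Change of the parameter $a$}]\label{stepA}
For all $a,b,c,x,y\in\Z$,
\[\PP(a+1,b,c,x,y;n)\equiv\PP(a,b,c,x,y;n).\]
\end{thm}

We first factor the difference of the two sides and then evaluate the factors.

\subsection{A product formula}
For integers $a,b,c\ge1$, $m\ge0$ and $r$, put
\[S(a,b,c;m,r)=\sum_{j=0}^a(-1)^j\binom aj(b+j)!\,(a+c-1-j)!\binom{m}{r-j}.\]

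\begin{prop}\label{growth}
If $a,b,c\ge1$ and $L(x,y)\subseteq H_{a,b,c}$, then
\[p_{a+1,b,c}(x,y)-p_{a,b,c}(x,y)=\frac{S(a,b,c;\,b-x+y,\,y)\;S(a,c,b;\,c+x-y-1,\,x-1)}{a!\,(b-1)!\,(c-1)!\,(a+b+c)!}.\]
\end{prop}

\begin{proof}
For $0\le i,j\le a$ let
\[A_{ij}=\binom{b+c}{b+j-i},\qquad u_i=\binom{c+x-y-1}{x-1-i},\qquad v_j=\binom{b-x+y}{y-j}.\]
These count the paths from $(i,c+i)$ to $(b+j,j)$, from $(i,c+i)$ to $(x-1,y)$, and from $(x,y)$ to $(b+j,j)$, respectively. By Lemma~\ref{lgv}, $\det A>0$ is the number of tilings of $H_{a+1,b,c}$. Now give the step $(x-1,y)\to(x,y)$ the weight $1+t$ and all other steps the weight $1$. The same lemma yields
\[\bigl(1+t\,p_{a+1,b,c}(x,y)\bigr)\det A=\det(A+t\,uv^T)=(1+t\,v^TA^{-1}u)\det A.\]
For $H_{a,b,c}$ the same argument applies to the upper left $a\times a$ block of $A$. Let $B$ be the inverse of this block, bordered by a last row and a last column of zeros. Then
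\begin{equation}\label{pdiff}
p_{a+1,b,c}(x,y)-p_{a,b,c}(x,y)=v^T(A^{-1}-B)\,u.
\end{equation}

To compute $A^{-1}-B$, define vectors $\xi$ and $\eta$, indexed by $0\le j\le a$, by
\[\xi_j=(-1)^j\binom aj(b+j)!\,(a+c-1-j)!,\qquad \eta_j=(-1)^j\binom aj(c+j)!\,(a+b-1-j)!.\]
We have
\[(A\xi)_i=(b+c)!\sum_{j=0}^a(-1)^j\binom aj\frac{(b+j)!}{(b+j-i)!}\cdot\frac{(a+c-1-j)!}{(c+i-j)!}.\]
For $i<a$ the two fractions are polynomials in $j$ of degrees $i$ and $a-1-i$, so $(A\xi)_i=0$ by \eqref{diff}. For $i=a$ their product is $q(j)/(a+c-j)$, where $q(j)=(b+j-a+1)_a$. Since $(q(j)-q(a+c))/(a+c-j)$ is a polynomial of degree $a-1$, equation \eqref{diff} lets us replace $q(j)$ by $q(a+c)=(a+b+c)!/(b+c)!$. Moreover,
\[\sum_{j=0}^a\binom aj\frac{(-1)^j}{a+c-j}=\int_0^1t^{c-1}(t-1)^a\,dt=(-1)^a\frac{a!\,(c-1)!}{(a+c)!}.\]
As $\eta_a=(-1)^a(a+c)!\,(b-1)!$, we obtain
\[\delta:=\eta^TA\xi=\eta_a(A\xi)_a=a!\,(b-1)!\,(c-1)!\,(a+b+c)!.\]
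Transposing $A$ interchanges $b$ and $c$, so we also have $(\eta^TA)_j=0$ for $j<a$.

Consider now the matrix $(B+\xi\eta^T/\delta)A$. It fixes the first $a$ standard basis vectors, because $BA$ fixes them and $\eta^TA$ annihilates them. It also fixes $\xi$, because $BA\xi=0$ and $\eta^TA\xi=\delta$. Since $\xi_a\ne0$, it is the identity matrix. Thus $A^{-1}-B=\xi\eta^T/\delta$, and \eqref{pdiff} equals $(v^T\xi)(\eta^Tu)/\delta$. This is the stated formula.
\end{proof}

\begin{exam}
Two of the six tilings of $H_{1,2,2}$ contain $L(2,1)$. Since $S(1,2,2;1,1)=-2$ and $S(1,2,2;2,1)=2$, we get $p_{2,2,2}(2,1)=\frac13-\frac{4}{120}=\frac3{10}$.
\end{exam}

\subsection{Evaluation of the factors}
Below we use that, for fixed integers $s\ge1$ and $h$, the quotient $(sn+h)!/(sn)!$ is a nonzero rational function of $n$.

\begin{prop}\label{shape}
Fix $a,b,c,m,r\in\Z$. There is a $g\in\Q(n)$ such that, for all large $n$,
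\[S(2n+a,\,2n+b,\,2n+c;\,2n+m,\,2n+r)=(-1)^n\,\frac{(2n)!^3\,(3n)!}{n!^3}\,g(n).\]
\end{prop}

\begin{proof}
Fix an integer $d\ge\max\{|a|,|b|,|r|,|m-r|,|a+c-1|\}$, and put $N=n+d$ and $M=3n-d$. For large $n$ we have $M\ge2N$. Substituting $j=n+k$, we write the left side as $(-1)^n(2n+a)!\,(2n+m)!\,T(n)$, where
\[T(n)=\sum_{k=-N}^{N}(-1)^k\frac{(3n+b+k)!\,(3n+a+c-1-k)!}{(n+k)!\,(n+m-r+k)!\,(n+a-k)!\,(n+r-k)!}.\]
The terms that we have added, with $k<-n$ or $k>n+a$, are zero.

For a fixed integer $h$ with $|h|\le d$, the quotients
\[\frac{(3n+h\pm k)!}{(M\pm k)!}=(M\pm k+1)_{d+h},\qquad\frac{(N\pm k)!}{(n+h\pm k)!}=(n+h\pm k+1)_{d-h}\]
are polynomials in $n$ and $k$. The second identity remains true when $n+h\pm k<0$, since both sides then vanish. Hence there is a polynomial $Q\in\Z[n,k]$ with
\[T(n)=\sum_{k=-N}^{N}Q(n,k)\cdot(-1)^k\frac{(M+k)!\,(M-k)!}{(N+k)!^2\,(N-k)!^2}.\]

The factor multiplying $Q(n,k)$ is even in $k$, so we may discard the odd powers of $k$ in $Q$. The products
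\[\prod_{i=1}^{l}\bigl((M+i)^2-k^2\bigr)=\frac{(M+l+k)!\,(M+l-k)!}{(M+k)!\,(M-k)!},\qquad l=0,1,2,\dots,\]
have degree $l$ in $k^2$ and leading coefficient $\pm1$. We can therefore write the even part of $Q$ as a finite linear combination of them, with coefficients $Q_l\in\Z[n]$. By Lemma~\ref{dixon},
\[T(n)=\sum_lQ_l(n)\,D(M+l,N)=\sum_lQ_l(n)\,\frac{(2n-2d+l)!^2\,(3n-d+l)!}{(2n+2d)!\,(n+d)!^2\,(n-3d+l)!}.\]
The number of terms does not depend on $n$, and each term is a rational function of $n$ times $(2n)!\,(3n)!/n!^3$. Multiplying by $(-1)^n(2n+a)!\,(2n+m)!$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stepA}]
For large $n$, apply Proposition~\ref{growth} with each of $a,b,c,x,y$ increased by $2n$. All five arguments of both sums $S$ are then of the form $2n+\text{constant}$. By Proposition~\ref{shape}, the difference of the two probabilities is a rational function of $n$ times
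\[\left(\frac{(2n)!^3\,(3n)!}{n!^3}\right)^2\frac{1}{(2n)!^3\,(6n)!}=\binom{2n}{n}^3\bigg/\binom{6n}{3n}.\]
Finally, $\binom{6n+2}{3n+1}\big/\binom{6n}{3n}$ is rational in $n$.
\end{proof}

\section{Symmetry and proof of the phenomenon}\label{symmetry}

To exploit the symmetries of the lattice, we now keep the lozenge fixed and let the hexagon grow around it.

\begin{defin}
A \emph{growing hexagon} is a sequence $\HH=(\HH_n)$ of the form
\[\HH_n=\sum_{i=1}^3[\lambda_i-n,\ \mu_i+n]\,e_i\qquad(n\text{ large}),\]
with fixed integers $\lambda_i,\mu_i$. For a lozenge $L$ of any of the three orientations, $P(\HH,L)$ denotes the sequence of placement probabilities of $L$ in $\HH_n$. For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, the \emph{extension} $\HH^e$ is the growing hexagon $(\HH_n+[0,1]e)$. It arises by raising $\mu_i$ by one if $e=e_i$, and by lowering $\lambda_i$ by one if $e=-e_i$.
\end{defin}

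We record three immediate facts.
\begin{itemize}
\item[(i)] Since $e_1+e_2+e_3=(2,2)$, translation by $(2n,2n)-\sum_i\lambda_ie_i$ maps $\HH_n$ to $H_{a+2n,b+2n,c+2n}$, where $(a,b,c)=\mu-\lambda$. So if $L$ is horizontal, then $P(\HH,L)=\PP(a,b,c,x,y;n)$ and $P(\HH^{e_1},L)=\PP(a+1,b,c,x,y;n)$ for some fixed $x,y$. Every $(a,b,c,x,y)\in\Z^5$ arises in this way.
\item[(ii)] A symmetry $\sigma$ of the triangular lattice permutes the six directions $\pm e_i$. Hence it maps growing hexagons to growing hexagons and extensions to extensions, and $P(\sigma\HH,\sigma L)=P(\HH,L)$.
\item[(iii)] If $L,L',L''$ are the three lozenges containing a given unit triangle, then every tiling of a large $\HH_n$ uses exactly one of them. Thus
\[P(\HH,L)+P(\HH,L')+P(\HH,L'')=1.\]
\end{itemize}

\begin{lem}\label{extend}
For every growing hexagon $\HH$, every lozenge $L$ and each of the six directions $e$, we have $P(\HH^e,L)\equiv P(\HH,L)$.
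\end{lem}

\begin{proof}
Suppose first that $e$ is parallel to a side of $L$. After a rotation we may assume $e=e_1$. After a reflection that fixes $e_1$ and interchanges $e_2$ and $e_3$, if necessary, we may also assume that $L$ is horizontal. By (i) and (ii), the claim is then Theorem~\ref{stepA}.

Otherwise $e$ is parallel to the short diagonal of $L$. Let $L'$ and $L''$ be the other two lozenges containing one of the triangles of $L$. Both have this diagonal as a side, so the first case applies to them. By (iii), the claim follows for $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Any two growing hexagons can be turned into the same one by finitely many extensions: take the smaller of the two values of each $\lambda_i$ and the larger of the two values of each $\mu_i$. By Lemma~\ref{extend}, the equivalence class of $P(\HH,L)$ therefore does not depend on $\HH$.

It does not depend on $L$ either. Indeed, any other lozenge is $\sigma L$ for some lattice symmetry $\sigma$, and by (ii)
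\[P(\HH,\sigma L)\equiv P(\sigma\HH,\sigma L)=P(\HH,L).\]
The three terms in (iii) are thus equivalent to one another, so $3P(\HH,L)\equiv1$. By (i), this gives $\PP(a,b,c,x,y;n)\equiv1/3$ for all $a,b,c,x,y\in\Z$.
\end{proof}

\end{document}
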